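\documentclass[preprint,11pt,a4paper]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ex}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}

\begin{frontmatter}

\title{The optimal exponent for the diameter of spanning tree packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(D)$ be the least exponent such that every $k$-edge-connected $n$-vertex graph of diameter at most $D$ has $\Omega(k)$ edge-disjoint spanning trees of diameter $k^{\alpha(D)}(\log n)^{O(1)}$. Chuzhoy, Parter and Tan (2020) proved $\alpha(D)\ge\lfloor D/2\rfloor$. They obtained the exponent $D$ for trees that may use each edge twice, and $D(D+1)/2$ for $\Omega(k/\log n)$ edge-disjoint trees. We prove that $\alpha(D)=D/2$, and that the exponent for simple graphs is $D/2-1$ when $D\ge2$. Both are attained with $(1/2-\varepsilon)k$ edge-disjoint trees.

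The proof splits the trees into groups and gives each group a central subgraph that is within distance $D/2$ of every vertex. It also uses a new radius theorem: every $k$-edge-connected graph of radius $\rho$ has $\lfloor k/2\rfloor-2\rho$ edge-disjoint spanning trees of diameter less than $(2k^3)^\rho$, whatever its order.
\end{abstract}

\begin{keyword}
Edge-disjoint spanning trees\sep Edge-connectivity\sep Diameter
\end{keyword}

\end{frontmatter}

\section{Introduction}

Our graphs are finite, undirected and loopless, and have $n\ge2$ vertices. They may have parallel edges unless they are called \emph{simple}. A graph $G=(V,E)$ is \emph{$k$-edge-connected} if each of its cuts has at least $k$ edges. Its \emph{diameter} is $\max_{x,y}\dist_G(x,y)$ and its \emph{radius} is $\min_z\max_x\dist_G(z,x)$. A \emph{packing} in $G$ is a set of pairwise edge-disjoint spanning trees. The \emph{size} of a packing is the number of its trees, and its \emph{diameter} is the largest of their diameters. In 1961, Tutte~\cite{Tutte} and Nash-Williams~\cite{NashWilliams} characterized the graphs with a packing of a given size. Their theorem implies that every $k$-edge-connected graph has a packing of size $\lfloor k/2\rfloor$, which is best possible in general.

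This theorem gives no control over the diameter of the packing. If $G$ has small diameter, how small can the diameters of all the trees be made at once? The question matters in distributed computing, where the size of a packing governs the throughput of a broadcast and its diameter governs the delay. It was taken up by Chuzhoy, Parter and Tan~\cite{CPT}. For fixed $D\ge1$, let $\alpha(D)$ be the infimum of all $\alpha\ge0$ such that, for some constant $c$, every $k$-edge-connected graph of diameter at most $D$ has a packing of size $\Omega(k)$ and diameter $O(k^\alpha\log^cn)$. Define $\alpha_{\rm s}(D)$ in the same way for simple graphs. The constructions in~\cite{CPT} give
\begin{equation}\label{eq:known}
\alpha(D)\ge\lfloor D/2\rfloor,\qquad \alpha_{\rm s}(D)\ge\lfloor D/2\rfloor-1.
\end{equation}

In the other direction, two theorems are proved in~\cite{CPT}, each for a relaxed problem. The first gives $\lfloor k/2\rfloor$ spanning trees of diameter $O((101k\log n)^D)$, but an edge may lie in two of them. The second, for $k>1000\log n$, gives a packing of diameter $O(k^{D(D+1)/2})$, but its size is only $\Omega(k/\log n)$. So even with shared edges, the known exponents differ by a factor of two. For $\Omega(k)$ edge-disjoint trees, we know of no earlier proof that $\alpha(D)$ is finite. The case of constant $k$ is also raised as an open direction in~\cite{CPT}.

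The diameter of a packing in a simple graph has been bounded in terms of the order and the minimum degree $\delta(G)$ as well. Hasunuma~\cite{Hasunuma} showed that a packing of size $t$ can be replaced by one of the same size and diameter $O(tn/\delta(G))$. Chandra, Chang, Dory, Ghaffari and Leitersdorf~\cite{Chandra} found packings of size $\Omega(k/\log n)$ and diameter $O(n\log n/\delta(G))$. Very recently, Lee, Lin, Tsai and Wu~\cite{Lee} obtained the optimal order in these parameters without losing any tree. Examples of Ghaffari and Kuhn~\cite{GhaffariKuhn} show that bounds of this kind cannot be improved much for graphs of diameter $O(\log n)$. For fixed diameter, our main result is as follows.

\begin{theorem}\label{thm:main}
For every integer $D\ge1$ and every $\varepsilon>0$ there is a constant $C$ with the following property. Let $G$ be a $k$-edge-connected $n$-vertex graph of diameter at most $D$, where $k\ge C$.

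(1) $G$ has at least $(1/2-\varepsilon)k$ edge-disjoint spanning trees of diameter at most $Ck^{D/2}(\log n)^{D+1}$.

(2) If $G$ is simple and $D\ge2$, then $G$ has at least $(1/2-\varepsilon)k$ edge-disjoint spanning trees of diameter at most $Ck^{D/2-1}(\log n)^{D+4}$.
\end{theorem}

For even $D$, the exponents in Theorem~\ref{thm:main} match~\eqref{eq:known}. For odd $D$, Proposition~\ref{prop:lower} raises both bounds in~\eqref{eq:known} by $1/2$. Hence
\[
\alpha(D)=D/2\quad(D\ge1),\qquad\qquad \alpha_{\rm s}(D)=D/2-1\quad(D\ge2).
\]
On the way we prove a bound that does not involve $n$.

\begin{theorem}\label{thm:radius}
Let $G$ be a $k$-edge-connected graph of radius at most $\rho$, and let $m=\lfloor k/2\rfloor\ge1$. For every integer $g\ge1$, there is a packing in $G$ of size at least $m-2\rho\lceil m/g\rceil$ and diameter less than $(8g^2k)^\rho$. In particular, there is one of size at least $\lfloor k/2\rfloor-2\rho$ and diameter less than $(2k^3)^\rho$.
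\end{theorem}

Thus edge-connectivity $2t+4D$ forces $t$ edge-disjoint spanning trees whose diameters are bounded in terms of $t$ and $D$ alone. This does not answer the question in~\cite{CPT} of whether an absolute constant connectivity forces two such trees of diameter polynomial in $D$. We also leave open whether the logarithmic factors in Theorem~\ref{thm:main} can be removed.

The plan of the proof comes from Chen, Lin, Wang and Zheng~\cite{CLWZ}, who showed that bridgeless graphs of diameter $d$ have orientations of diameter $d^2/2+O(d)$; see also~\cite{AiEtAl,AFLR}. From two vertices at distance $d$ they build a central subgraph that is cheap to orient and lies within distance $d/2$ of every vertex. The radius theorem of Chv\'atal and Thomassen~\cite{CT} is then needed for only $d/2$ layers instead of $d$. In our problem the trees compete for the edges of such a subgraph. We therefore split them into $M$ groups and replace the two distant vertices by $M$ centres. The central subgraph of a group is a breadth-first search tree of depth $\lceil D/2\rceil$ at its centre. Either these subgraphs can be made to overlap little, or $G$ is covered by few balls of radius at most $D/2$, which then serve all the groups. In both cases only $\lfloor D/2\rfloor$ layers cost a factor of $k$.

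Two further ingredients are borrowed. Descending through the layers of a breadth-first search tree by sampling its edges is the method of~\cite{CPT}, and splitting a graph at random into well-connected parts is due to Karger~\cite{Karger}. To keep the trees edge-disjoint during the descent, we add an exchange argument, which also yields Theorem~\ref{thm:radius}.

We use the following notation. Logarithms are natural and $L=\lceil\log n\rceil$. Let $B(v,j)=\{x:\dist_G(v,x)\le j\}$, so that $B(v,-1)=\emptyset$. Spanning subgraphs are identified with their edge sets, and $E(\cT)$ is the union of the trees of a packing $\cT$. If $X$ is a sum of independent indicator variables, then the Chernoff bounds state that, for $0<\eta<1$ and $s>0$,
\begin{equation}\label{eq:chernoff}
\Pr\bigl(X\le(1-\eta)\Ex X\bigr)\le e^{-\eta^2\Ex X/2},\qquad \Pr(X\ge s)\le e^{2\Ex X-s}.
\end{equation}

Section~\ref{sec:central} constructs the central subgraphs. Section~\ref{sec:distance} shows how to bring all trees of a packing close to a given set, and proves Theorem~\ref{thm:radius}. Section~\ref{sec:proof} combines the two to prove Theorem~\ref{thm:main}, and Section~\ref{sec:lower} gives the lower bound.

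\section{Central subgraphs and their overlap}\label{sec:central}

This section proves Lemma~\ref{lem:central}, which describes the central subgraphs together with the layers around them. Let $Y\subseteq V$. A \emph{layering of height $q$ with exceptional set $Y$} consists of sets
\[
\emptyset\ne W_0\subseteq W_1\subseteq\dots\subseteq W_q=V
\]
and edge sets $P_1,\dots,P_q$, where $P_j$ consists of one edge from $v$ to $W_{j-1}$ for each $v\in W_j\setminus(W_{j-1}\cup Y)$. We call this edge the \emph{parent edge} of $v$.

\begin{lemma}\label{lem:central}
Let $G$ have diameter at most $D$, and let $M\ge1$ be an integer. There are an integer $0\le q\le D$, a set $Y\subseteq V$, real numbers $\ell_0,\dots,\ell_q\ge1$, and layerings $(W^a_j,P^a_j)$, $1\le a\le M$, of height $q$ with exceptional set $Y$, such that the following hold.

(1) $|W_0^a|\le\ell_0$ for all $a$. For $1\le j\le q$, each edge lies in at most $\ell_j$ of the sets $P_j^1,\dots,P_j^M$.

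(2) $|Y|\le4L\ell_j$ for $1\le j\le q$.

(3) If $D\ge2$, then $q\ge1$ and $\ell_q=M$.

(4) $\ell_0\ell_1\cdots\ell_q\le(12L)^{\lceil D/2\rceil}M^{D/2}$.
\end{lemma}

If two vertices are at distance $D$, then the balls of radius less than $D/2$ around them are disjoint. We first prove a substitute for this fact with $M$ centres. It rests on the usual duality between fractional packings and coverings.

\begin{lemma}\label{lem:dichotomy}
Let $r\ge0$ and $M\ge1$ be integers, and let $1\le\lambda\le M$. At least one of the following holds.

(a) There are vertices $y_1,\dots,y_M$, not necessarily distinct, such that every vertex lies in at most $6L$ of the balls $B(y_a,r-1)$ and in at most $6LM/\lambda$ of the balls $B(y_a,r)$.

(b) There are sets $X,Y\subseteq V$ with $1\le|X|\le4L\lambda$ and $|Y|\le4LM$ such that every vertex is within distance $r$ of $X$ or within distance $r-1$ of $Y$.
\end{lemma}

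\begin{proof}
Consider the matrix with a row for each $y\in V$ and two columns for each $v\in V$, whose entries are $\lambda\cdot\mathbf 1[y\in B(v,r)]$ and $M\cdot\mathbf 1[y\in B(v,r-1)]$. The minimax theorem for this matrix leaves two possibilities.

The first is that some probability measure $\mu$ on $V$ satisfies $\mu(B(v,r))\le1/\lambda$ and $\mu(B(v,r-1))\le1/M$ for all $v$. Sample $y_1,\dots,y_M$ independently from $\mu$. The expected numbers of samples in $B(v,r-1)$ and in $B(v,r)$ are at most $1$ and $M/\lambda$, respectively. By~\eqref{eq:chernoff}, a count with mean at most $\nu$, where $\nu\ge1$, reaches $6L\nu$ with probability at most $e^{2\nu-6L\nu}\le n^{-4}$. There are $2n$ counts and $2n^{-3}<1$, so (a) holds.

The second is that there are nonnegative weights $\xi_v,\zeta_v$ with $\sum_v(\xi_v+\zeta_v)=1$ and
\[
\lambda\sum_{v\in B(y,r)}\xi_v+M\sum_{v\in B(y,r-1)}\zeta_v\ge1\qquad(y\in V).
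\]
Put each $v$ into $X$ with probability $\min\{1,2L\lambda\xi_v\}$ and into $Y$ with probability $\min\{1,2LM\zeta_v\}$, all independently. A given vertex violates the distance condition in (b) with probability at most $e^{-2L}$. So some vertex violates it with probability at most $ne^{-2L}\le1/e$. The mean of $|X|/\lambda+|Y|/M$ is at most $2L$, so this sum exceeds $4L$ with probability at most $1/2$. Choose an outcome in which neither event occurs, and add one vertex to $X$ if it is empty. Then (b) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:central}]
Apply Lemma~\ref{lem:dichotomy} with $r=\lfloor D/2\rfloor$ and $\lambda=M^{D/2-r}$. Thus $\lambda=1$ for even $D$, and $\lambda=\sqrt M$ for odd $D$.

Suppose that (a) holds. Let $q=D$, $Y=\emptyset$, $\ell_0=1$ and $W_j^a=B(y_a,j)$, and choose the parent edges arbitrarily. The edges of $P^a_1,\dots,P^a_{D-r}$ form the central subgraph at $y_a$, and every vertex is within distance $r$ of it. An edge of $P_j^a$ has an end in $B(y_a,j-1)$. Applying (a) to both ends of an edge, we see that (1) holds with
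\[
\ell_j=\begin{cases}
12L&\text{if }1\le j\le r,\\
12L\sqrt M&\text{if $D$ is odd and }j=r+1,\\
M&\text{if }D-r<j\le D.
\end{cases}
\]
The product of these numbers is $(12L)^{\lceil D/2\rceil}M^{D/2}$, and (2) and (3) are clear.

Suppose that (b) holds, with sets $X$ and $Y$. Let $q=r$, and for every $a$ let
\[
W^a_j=\bigcup_{x\in X}B(x,j)\ \cup\ \bigcup_{y\in Y}B(y,j-1)\qquad(0\le j\le r).
\]
Then $W^a_0=X$ and $W^a_r=V$. Every vertex of $W^a_j\setminus(W^a_{j-1}\cup Y)$ has a neighbour in $W^a_{j-1}$, so parent edges exist. Take $\ell_0=4L\lambda$ and $\ell_1=\dots=\ell_r=M$. Their product is $4LM^{D/2}$, and (1)--(3) are immediate.
\end{proof}

\section{Distance to a central set in a packing}\label{sec:distance}

Let $\emptyset\ne W\subseteq V$. A spanning forest $F$ has \emph{width at most $w$ at $W$} if $2\dist_F(x,W)+1\le w$ for all $x\in V$. A packing has width at most $w$ at $W$ if each of its trees does. Every packing has width at most $1$ at $V$.

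Suppose that $F$ has width at most $w$ at $W$. A breadth-first search from $W$ in $F$ partitions $V$ into subtrees of $F$, one rooted at each vertex of $W$. We call them \emph{cells}. A path of $F$ meets each cell in a subpath, which has at most $w$ vertices. Hence
\begin{equation}\label{eq:cells}
\text{a union of $c$ cells that is connected in $F$ has diameter at most $cw-1$ in $F$.}
\end{equation}
In particular, a packing of width at most $w$ at $W$ has diameter less than $|W|w$.

The next lemma moves a packing inwards by one layer. The edges in $P$ are allowed to belong to trees of the packing. It will matter in Section~\ref{sec:proof} that $\cQ$ is fixed before $P$ is chosen.

\begin{lemma}\label{lem:step}
Let $g,m,K$ be positive integers and let $\emptyset\ne W'\subseteq W\subseteq V$. Let $\cT$ be a packing of size at most $m$ and width at most $w$ at $W$. Then there is a family $\cQ$ of at most $mn$ subsets of $W\setminus W'$, each of size $K$, with the following property.

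Let $P$ be any set of edges between $W\setminus W'$ and $W'$ such that every member of $\cQ$ is incident with at least $2g^2m$ edges of $P$. Then $E(\cT)\cup P$ contains a packing of width at most $8Kw$ at $W'$ whose size is between $|\cT|-2\lceil m/g\rceil$ and $|\cT|$.
\end{lemma}

In the proof, each tree takes some edges of $P$, possibly from other trees, and a few spare trees are used to repair the damage. We need two standard facts about matroids; see~\cite{Oxley}. By the matroid union theorem, if $\mathcal N_1,\dots,\mathcal N_t$ are matroids on the same set, then the sets $I_1\cup\dots\cup I_t$ with $I_i$ independent in $\mathcal N_i$ are the independent sets of a matroid. By Rado's theorem~\cite{Rado}, a finite family of subsets of a matroid has distinct representatives forming an independent set if and only if, for every $i$, the union of any $i$ members has rank at least $i$. We use the latter in the following form.

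\begin{lemma}\label{lem:rado}
Let $a,b,\Delta$ be positive integers, and let the ground set of a matroid be a union of $a$ independent sets. Let $(A_i)$ be a finite family of subsets, each of size at least $ab\Delta$, such that no element lies in more than $\Delta$ of them. Then there are pairwise disjoint sets $A_i'\subseteq A_i$ of size $b$ whose union is independent.
\end{lemma}

\begin{proof}
For any set $J$ of indices, $\bigcup_{i\in J}A_i$ has at least $ab|J|$ elements, and so has rank at least $b|J|$. Apply Rado's theorem to the family in which each $A_i$ is repeated $b$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We first construct $\cQ$. Let $E_0$ be the set of all edges of $G$ between $W\setminus W'$ and $W'$, and let $F_T=T\setminus E_0$ for $T\in\cT$. A shortest path in $T$ from a vertex to $W$ has only one vertex in $W$, so it avoids $E_0$. Hence $F_T$ has width at most $w$ at $W$, and we fix its cells. Call a subset of $W$ \emph{$T$-linked} if the union of its cells is connected in $F_T$. Let $\cQ_T$ be a maximal family of pairwise disjoint $T$-linked sets of size $K$. Let $\cQ$ have one member $Q$ for each pair $(T,Q)$ with $T\in\cT$, $Q\in\cQ_T$ and $Q\cap W'=\emptyset$. Every vertex lies in at most $m$ members, so $|\cQ|\le mn$.

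Now let $P$ be as in the statement. Partition $\cT$ into at most $\lceil m/g\rceil$ \emph{bundles} of at most $g$ trees, and discard the bundles with at most two trees. In each remaining bundle choose a \emph{first spare} and a \emph{second spare} tree, and call the other trees \emph{active}. For an active tree $T$, let $S_T$ and $S'_T$ be the first and second spare of its bundle. There are at least $|\cT|-2\lceil m/g\rceil$ active trees, and each will give one tree of the new packing.

Let $T$ be active. A component of $F_T$ is \emph{large} if it has at least $K$ vertices of $W$. It is \emph{loose} if it is not large and has no vertex of $W'$. We regard components belonging to different trees as different objects. Since $T$ is connected and $W'\ne\emptyset$, every loose component $C$ is left by an edge of $T\cap E_0$. Fix one such edge $e(C)$. It has one end in $C$ and the other in $W'$, so different loose components have different edges $e(C)$.

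We next choose a replacement for $e(C)$. Form a graph whose nodes are the components of $F_T$ and whose edges are the edges of $S_T$ joining different components. This graph is connected, and we fix a maximal matching in it. For a loose component $C$, let $\sigma(C)$ be the matching edge at $C$ if there is one, and any edge at $C$ otherwise. Let $C^+$ be the component at the other end of $\sigma(C)$. For each edge $f$ of a first spare, let
\[
E_f=\{f\}\cup\{e(C):C\text{ is a loose component with }\sigma(C)=f\}.
\]
The sets $E_f$ are pairwise disjoint. Each active tree in the bundle of $f$ contributes at most two edges to $E_f$, so $|E_f|\le1+2(g-2)\le2g$.

\begin{claim}\label{clm:select}
There are distinct edges $z(T,Q)\in P$, one for each active $T$ and each $Q\in\cQ_T$ with $Q\cap W'=\emptyset$, such that $z(T,Q)$ has an end in $Q$ and the set $Z$ of these edges has the following properties.

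(1) $|Z\cap E_f|\le1$ for every edge $f$ of a first spare.

(2) There are pairwise edge-disjoint spanning trees $T^*\subseteq(T\cup S'_T)\setminus Z$, one for each active $T$.
\end{claim}

\begin{proof}
The sets $Z\subseteq E$ satisfying (1) are the independent sets of a partition matroid $\mathcal M_1$, and $E$ is a union of $2g$ of them.

For active $T$, let $\mathcal N_T$ be the matroid on $E$ whose independent sets are the forests contained in $T\cup S'_T$. Let $\mathcal N$ be the union of these matroids. The active trees are edge-disjoint, so the rank of $\mathcal N$ is $n-1$ times their number. Hence the bases of $\mathcal N$ are exactly the unions of pairwise edge-disjoint spanning trees $T^*\subseteq T\cup S'_T$. Thus $Z$ satisfies (2) if and only if it avoids a basis of $\mathcal N$, that is, if and only if it is independent in the dual matroid $\mathcal M_2$ of $\mathcal N$.

Number the trees of each remaining bundle from $1$ onwards. For $1\le i\le g$, let $Z_i$ be the union of the trees numbered $i$, and add to $Z_1$ all edges outside these bundles. Each $Z_i$ satisfies (2): take $T^*=S'_T$ if $T$ is numbered $i$, and $T^*=T$ otherwise. So $E$ is a union of $g$ independent sets of $\mathcal M_2$.

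For each pair $(T,Q)$ in the claim, consider the set of edges of $P$ with an end in $Q$. It has at least $2g^2m$ elements. An edge of $P$ has only one end in $W\setminus W'$, so it lies in at most $m$ of these sets. Lemma~\ref{lem:rado} for $\mathcal M_1$, with $(a,b,\Delta)=(2g,g,m)$, gives disjoint subsets of size $g$ whose union satisfies (1). Lemma~\ref{lem:rado} for $\mathcal M_2$, with $(a,b,\Delta)=(g,1,1)$, then selects one edge from each subset so that (2) holds as well.
\end{proof}

Call a loose component $C$ \emph{robbed} if $e(C)\in Z$. For each active $T$, let $H_T$ consist of $T\setminus Z$, the tree $T^*$, all edges $z(T,Q)$, and the edges $\sigma(C)$ for the robbed components $C$ of $F_T$. Then $H_T$ is connected because it contains $T^*$, and it contains $F_T$ because $Z\subseteq E_0$.

The graphs $H_T$ are pairwise edge-disjoint. Indeed, the sets $(T\setminus Z)\cup T^*$ are pairwise disjoint, and they avoid $Z$ and the first spares. Each edge of $Z$ is given to one tree. By Claim~\ref{clm:select}(1), the edges $\sigma(C)$ of the robbed components are distinct edges of first spares, and none of them lies in $Z$.

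\begin{claim}\label{clm:distance}
$\dist_{H_T}(x,W')\le(4K-3)w$ for every active $T$ and every $x\in V$.
\end{claim}

\begin{proof}
Let $C$ be the component of $F_T$ containing $x$. Suppose first that $C$ is large. Then the root of the cell of $x$ lies in a $T$-linked set of size $K$. By maximality this set meets some $Q\in\cQ_T$, and the union of the two sets is $T$-linked and has size at most $2K-1$. By~\eqref{eq:cells}, every vertex of $Q$ is within distance $(2K-1)w-1$ of $x$ in $F_T$. The set $Q$ contains either a vertex of $W'$ or an end of $z(T,Q)$. Hence $\dist_{H_T}(x,W')\le(2K-1)w$.

If $C$ is not large, then its diameter is at most $(K-1)w-1$. If it is also not robbed, then it meets $W'$ or $e(C)\in H_T$, and so $\dist_{H_T}(x,W')\le(K-1)w$. Thus the bound $(2K-1)w$ holds in every component that is not robbed.

Finally, suppose that $C$ is robbed. Using $\sigma(C)$, we reach $C^+$ from $x$ in at most $(K-1)w$ steps, so we may assume that $C^+$ is robbed too. Two components that are matched to each other cannot both be robbed, since they would have the same edge $\sigma$. Hence $C$ is unmatched. By the maximality of the matching, $C^+$ is matched, and its partner is not robbed. We reach this partner in at most $(K-1)w$ further steps. Altogether, $\dist_{H_T}(x,W')\le2(K-1)w+(2K-1)w$.
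\end{proof}

For each active $T$, extend a breadth-first search forest of $H_T$ rooted at $W'$ to a spanning tree of $H_T$. These trees form a packing in $E(\cT)\cup P$. By Claim~\ref{clm:distance}, its width at $W'$ is at most $2(4K-3)w+1\le8Kw$.
\end{proof}

When every parent edge is available, Lemma~\ref{lem:step} can simply be iterated.

\begin{lemma}\label{lem:descent}
Let $g,m$ be positive integers and let $\cT$ be a packing of size $m$. Suppose that $R\subseteq E$ and that every vertex is within distance $\rho$ of $W$ in $(V,R)$. Then $E(\cT)\cup R$ contains a packing of width at most $(16g^2m)^\rho$ at $W$ whose size is between $m-2\rho\lceil m/g\rceil$ and $m$.
\end{lemma}

\begin{proof}
Let $W_j$ be the set of vertices within distance $j$ of $W$ in $(V,R)$. The packing $\cT$ has width at most $1$ at $W_\rho=V$. For $j=\rho,\dots,1$, apply Lemma~\ref{lem:step} to $W_{j-1}\subseteq W_j$ with $K=2g^2m$, where $P$ consists of one edge of $R$ from each vertex of $W_j\setminus W_{j-1}$ to $W_{j-1}$.
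\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
By the theorem of Tutte and Nash-Williams, $G$ has a packing of size $m$. Apply Lemma~\ref{lem:descent} with $R=E$ and $W=\{z\}$, where $z$ is within distance $\rho$ of every vertex. By~\eqref{eq:cells}, the resulting packing has diameter less than $(16g^2m)^\rho\le(8g^2k)^\rho$. The last assertion is the case $g=m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

To split $G$ among the groups, we need the cut-counting theorem of Karger and Stein.

\begin{theorem}[\cite{KargerStein}]\label{thm:cuts}
For all positive integers $k$ and $i$, a $k$-edge-connected $n$-vertex graph has at most $n^{2i}$ cuts with at most $ik$ edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\varepsilon\le1/2$. Put
\[
\delta=\varepsilon/3,\qquad g=\lceil(D+2)/\delta\rceil,\qquad h=\lceil160DL/\delta^2\rceil,
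\]
and let $k\ge2D/\delta$. Implied constants depend only on $D$ and $\varepsilon$, so $g=O(1)$ and $h=O(L)$.

If $k\ge n^2$, then $G$ is not simple, and any packing of size $\lfloor k/2\rfloor$ has diameter less than $n\le k^{D/2}$. If $k<h$, then Theorem~\ref{thm:radius} with $\rho=D$ gives a packing of diameter $O(L^D)$ and size at least $(1-2\delta)\lfloor k/2\rfloor-2D\ge(1/2-\varepsilon)k$, which suffices for both parts. So assume that $h\le k<n^2$, and put
\[
M=\left\lfloor\frac kh\right\rfloor,\qquad p=\frac{1-\delta}{M},\qquad m=\left\lfloor\frac{(1-\delta)pk}{2}\right\rfloor.
\]
Then $h\le k/M\le2h$ and $1\le m\le h$. Fix $q$, $Y$, the numbers $\ell_j$ and the $M$ layerings given by Lemma~\ref{lem:central}.

For part (1), let $U_1=\dots=U_M=\emptyset$. For part (2), let $U_1,\dots,U_M$ be a partition of $V$ such that every vertex has at least $h/2$ neighbours in each $U_a$. Such a partition exists: every vertex has at least $k$ distinct neighbours, so by~\eqref{eq:chernoff} a uniformly random assignment of vertices to parts fails with probability at most $nMe^{-h/8}<1$. In both parts, define
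\[
\pi_a(e)=\sum_{j=1}^q\frac{\mathbf 1[e\in P_j^a]}{2D\ell_j}+\frac{\mathbf 1[e\text{ has an end in }U_a]}{4}.
\]
By Lemma~\ref{lem:central}(1), $\sum_a\pi_a(e)\le1$ for every edge $e$. We can therefore place each edge, independently of the others, in at most one of the sets $G_1,\dots,G_M,R_1,\dots,R_M$, with
\[
\Pr(e\in G_a)=p,\qquad\Pr(e\in R_a)=\delta\pi_a(e).
\]
Group $a$ will use only edges of $G_a\cup R_a$, so trees from different groups will be edge-disjoint.

\begin{claim}\label{clm:sample}
With probability at least $9/10$, every $G_a$ contains a packing of size $m$.
\end{claim}

\begin{proof}
This is Karger's sampling argument~\cite{Karger}. We have $\delta^2pk/2\ge\delta^2h/4\ge40L$. By~\eqref{eq:chernoff}, a cut of $G$ whose size lies in $[ik,(i+1)k)$ has fewer than $(1-\delta)pk$ edges in $G_a$ with probability at most $e^{-40Li}$. By Theorem~\ref{thm:cuts}, this happens for some cut and some $a$ with probability at most $M\sum_{i\ge1}n^{2i+2}e^{-40Li}<1/10$. Otherwise every $G_a$ is $2m$-edge-connected, and the theorem of Tutte and Nash-Williams applies.
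\end{proof}

The next claim saves one factor of $k$ for simple graphs.

\begin{claim}\label{clm:simple}
In part (2), with probability at least $9/10$, every vertex is within distance $3$ of $W^a_{q-1}$ in $(V,R_a)$ for every $a$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:central}(2) and (3), $q\ge1$, $\ell_q=M$ and $|Y|\le4LM\le k/2$. Fix $a$ and write $W=W^a_{q-1}$. A given vertex has no edge of $R_a$ to $U_a$ with probability at most $(1-\delta/4)^{h/2}\le e^{-10L}$.

Let $u\in U_a\setminus W$. It has at least $k/2$ neighbours $v\notin Y$. For each of them take the path $uv$ if $v\in W$, and otherwise take $uv$ followed by the parent edge of $v$ in $P^a_q$. These parent edges are distinct and are not incident with $u$. We thus have at least $k/2$ edge-disjoint paths from $u$ to $W$, and each lies in $R_a$ with probability at least $(\delta/4)\cdot\delta/(2DM)$. The probability that none does is at most $\exp(-\delta^2k/(16DM))\le e^{-10L}$. Over all vertices and all $a$, the total failure probability is at most $2nMe^{-10L}<1/10$.
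\end{proof}

Fix $a$, and let $R_{a,j}$ be the set of edges of $R_a$ with an end outside $W_j^a$. Note that $R_{a,j}$ is determined by $R_{a,j-1}$. For decreasing $j$, we construct packings $\cT_j$ of size at most $m$ in $G_a\cup R_a$, such that $\cT_j$ is determined by $G_a$ and $R_{a,j}$. All choices are made by a fixed rule, and the construction stops if a step cannot be carried out.

Let $\cT_q$ be a packing of size $m$ in $G_a$. In part (2), obtain $\cT_{q-1}$ from $\cT_q$ by Lemma~\ref{lem:descent} with $W=W^a_{q-1}$, $R=R_{a,q-1}$ and $\rho=3$. This is possible under the conclusion of Claim~\ref{clm:simple}, because every edge of a shortest path to $W$ has an end outside $W$. The width of $\cT_{q-1}$ at $W^a_{q-1}$ is then at most $(16g^2m)^3=O(L^3)$.

Every other step from $\cT_j$ to $\cT_{j-1}$ is called \emph{ordinary}. It applies Lemma~\ref{lem:step} to $\cT_j$ and $W^a_{j-1}\subseteq W^a_j$ with
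\[
K=K_j=\lceil16Dg^2h\ell_j/\delta\rceil=O(L\ell_j),\qquad P=P^a_j\cap(G_a\cup R_a).
\]
Each edge of $P_j^a$ has an end outside $W^a_{j-1}$, so $\cT_{j-1}$ is indeed determined by $G_a$ and $R_{a,j-1}$.

\begin{claim}\label{clm:steps}
With probability at least $9/10$, the set $P$ satisfies the hypothesis of Lemma~\ref{lem:step} in every ordinary step that is reached, in all groups.
\end{claim}

\begin{proof}
Fix $a$ and $j$, and condition on $G_a$ and $R_{a,j}$. This determines whether the step is reached and, if so, determines $\cT_j$ and the family $\cQ$. An edge $e\in P_j^a$ has both ends in $W_j^a$, so the conditioning reveals only whether $e\in G_a$. Hence the events $e\in P$, for $e\in P^a_j$, are conditionally independent. Each has probability $1$ or $\delta\pi_a(e)/(1-p)$, and so has probability at least $\delta/(2D\ell_j)$.

Let $Q\in\cQ$. By Lemma~\ref{lem:central}(2), $|Y|\le K_j/2$, so at least $K_j/2$ vertices of $Q$ have parent edges. The number of edges of $P$ incident with $Q$ therefore has conditional mean at least $\delta K_j/(4D\ell_j)\ge4g^2h$. Since $m\le h$, it is less than $2g^2m$ with probability at most $e^{-h/2}$, by~\eqref{eq:chernoff}. There are $M$ groups, at most $D$ ordinary steps in each group, and at most $mn$ sets $Q$ in each step. As $Mm\le k<n^2$, the total failure probability is at most $Dn^3e^{-h/2}<1/10$.
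\end{proof}

By Claims~\ref{clm:sample}--\ref{clm:steps}, there is an outcome in which every group reaches $\cT_0$. Let $\cT$ be the union of these $M$ packings. Each group uses Lemma~\ref{lem:step} at most $D+2$ times, and so loses at most $2(D+2)\lceil m/g\rceil\le2\delta m+2D+4$ trees. Since $Mm\ge(1-2\delta)k/2-M$ and $(2D+5)M\le7Dk/h\le\delta k$,
\[
|\cT|\ge(1-2\delta)Mm-(2D+4)M\ge\frac{(1-4\delta)k}{2}-(2D+5)M\ge\Bigl(\frac12-\varepsilon\Bigr)k.
\]

It remains to bound the diameter. The ordinary step at layer $j$ multiplies the width by $8K_j=O(L\ell_j)$. By~\eqref{eq:cells}, Lemma~\ref{lem:central}(1) and (4), and $M\le k/L$, the diameter of $\cT$ in part (1) is at most
\[
\ell_0\prod_{j=1}^q8K_j=O\bigl(L^{D+\lceil D/2\rceil}M^{D/2}\bigr)=O\bigl(k^{D/2}L^{D+1}\bigr).
\]
In part (2), the factor $8K_q$ is replaced by $O(L^3)$. Since $\ell_q=M$, the diameter is
\[
O\Bigl(L^3\ell_0\prod_{j=1}^{q-1}L\ell_j\Bigr)=O\bigl(L^{D+2+\lceil D/2\rceil}M^{D/2-1}\bigr)=O\bigl(k^{D/2-1}L^{D+4}\bigr).\qedhere
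\]
\end{proof}

\section{The lower bound}\label{sec:lower}

For even $D$, the following construction is essentially that of Chuzhoy, Parter and Tan~\cite{CPT}: a shallow tree is laid over a path with many parallel edges. For odd $D$, we use several trees and join their roots by a clique.

\begin{proposition}\label{prop:lower}
Let $D,k\ge1$ and $t\ge16D$ be integers. There is a $k$-edge-connected graph of diameter at most $D$ and order at most $t^{D/2}$ in which any $t$ spanning trees that together use each edge at most twice include one of diameter at least $\frac18\lfloor t/(4D)\rfloor^{D/2}$. There is also a simple $k$-edge-connected graph of diameter at most $D+2$ and order at most $(k+1)t^{D/2}$ with the same property.
\end{proposition}

\begin{proof}
Let $r=\lfloor D/2\rfloor$, $b=\lfloor t/(4D)\rfloor\ge4$, $s=\lfloor b^{D/2-r}\rfloor$ and $N=sb^r$. Then $N\ge2$ and $b^{D/2}/2\le N\le b^{D/2}$. Take the vertices $0,\dots,N-1$, and join consecutive vertices by $k$ parallel \emph{path edges}. This graph is $k$-edge-connected. Now add the following \emph{shortcuts}. For $1\le j\le r$, join each vertex $v$ that is divisible by $b^{j-1}$ but not by $b^j$ to $b^j\lfloor v/b^j\rfloor$. Also join every two of the $s$ multiples of $b^r$. Every vertex is within distance $r$ of a multiple of $b^r$, and $s=1$ for even $D$. So the diameter is at most $D$.

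Define the \emph{span} of an edge $uv$ to be $|u-v|$. For each $j$ we added at most $N/b^{j-1}$ shortcuts, each of span less than $b^j$. For odd $D$, the clique has at most $b/2$ edges, each of span less than $N$. Hence the total span of the shortcuts is at most $DbN/2\le tN/8$.

Consider the paths from $0$ to $N-1$ in the $t$ trees. Their total span is at least $t(N-1)\ge tN/2$, and shortcuts contribute at most $tN/4$ of it. So one of the paths has at least $N/4\ge b^{D/2}/8$ path edges.

For the simple graph, replace each vertex $v$ by a clique $V_v$ of order $k+1$, and join consecutive cliques completely. Choose one representative in each clique, and place the shortcuts of span at least $2$ between the representatives. The result is simple and $k$-edge-connected, and has diameter at most $D+2$. Give an edge between $V_u$ and $V_v$ the span $|u-v|$. Every edge other than a shortcut has span at most $1$, so the same count applies to the paths between the representatives of $V_0$ and $V_{N-1}$.
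\end{proof}

For $t=\Theta(k)$, these graphs satisfy $\log n=O(\log k)$. Hence $\alpha(D)\ge D/2$ and $\alpha_{\rm s}(D+2)\ge D/2$ for all $D\ge1$, while $\alpha_{\rm s}(2)\ge0$ by definition. Theorem~\ref{thm:main} gives the reverse inequalities, since for $k<C$ a single breadth-first search tree is a packing of size $\Omega(k)$ and diameter at most $2D$.

\vskip 5mm
\noindent{\bf\large AI Declaration}
\vskip 2mm

This paper, including its proofs, was written by Claude, an AI model. It has not been checked by a human referee.

\end{document}
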